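\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[mathscr]{euscript}
\usepackage[DIV14]{typearea}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\i}{\mathbf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\W}{\mathbb{W}^{k,N}_{\ge0}}
\newcommand{\gap}[1]{\mathrm{gap}_{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
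\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Moments of the $q$-P\lowercase{ush}ASEP]{Moments of the $q$-P\lowercase{ush}ASEP\\ from two commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the nested contour integral formula of Corwin and Petrov for the joint $q$-moments of the $q$-PushASEP, with step initial condition and arbitrary particle speeds.

The proof uses two families of raising operators on polynomials. Commutation with the generator of the right jumps turns the first family into the second, and commutation with the generator of the left jumps turns the second back into the first. Under the integral, these operations become multiplication by $z$ and by $z^{-1}$. No dual operator, free evolution equations, discrete-time approximation, or Macdonald polynomials are needed.
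\end{abstract}

\section{Introduction and main results}

\subsection{Definition of the process}\label{sub:definition}

Fix $N\ge1$, $q\in(0,1)$, speeds $a_1,\ldots,a_N>0$, and $\RR,\LL\ge0$ with $\RR+\LL>0$. The \emph{$q$-PushASEP} of \cite{CP} is a continuous-time Markov chain $\x(t)$ on configurations of integers $x_1>\ldots>x_N$. Put $x_0=+\infty$ and $\gap i=x_{i-1}-x_i-1$. There are two kinds of moves, triggered by independent clocks.
\begin{enumerate}[$\bullet$]
\item (\emph{right jumps}) At rate $\RR a_i(1-q^{\gap i})$, particle $i$ makes one step to the right.
\item (\emph{left jumps}) At rate $\LL a_i^{-1}$, particle $i$ makes one step to the left. Whenever a particle $j<N$ steps to the left, on its own or after a push, it immediately pushes particle $j+1$ one step to the left with probability $q^{\gap{j+1}}$. The gap is measured before the move.
\end{enumerate}
We start from the step configuration $x_i(0)=-i$. The case $\LL=0$ is the $q$-TASEP of \cite{BC}, and the case $\RR=0$ is the mirror image of the $q$-PushTASEP of \cite{BP}.

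\subsection{Moments}\label{sub:moments}

For $k\ge1$, let $\W$ be the set of integer vectors $\n=(n_1,\ldots,n_k)$ with $N\ge n_1\ge\ldots\ge n_k\ge0$. Set
\begin{equation*}
\phi_n(z):=\prod_{i=1}^{n}\frac{a_i}{a_i-z},
\qquad
\Pi_t(z):=e^{t(\RR z+\LL z^{-1})}.
\end{equation*}
Let $\gamma_1,\ldots,\gamma_k$ be any positively oriented simple closed contours such that $0$ lies outside $\gamma_A$, while $a_1,\ldots,a_N$ and the curves $q\gamma_B$, $B>A$, lie inside $\gamma_A$. We prove the main result of \cite{CP} (Theorem 1.2 there) in full generality.

\begin{theorem}\label{thm:moments}
For all $t\ge0$ and $\n\in\W$, with the convention $q^{+\infty}=0$,
\begin{equation}\label{moments}
\E\prod_{j=1}^{k}q^{x_{n_j}(t)+n_j}
=\frac{(-1)^kq^{k(k-1)/2}}{(2\pi\i)^k}
\oint_{\gamma_1}\!\cdots\oint_{\gamma_k}
\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}
\prod_{j=1}^{k}\phi_{n_j}(z_j)\frac{\Pi_t(qz_j)}{\Pi_t(z_j)}\frac{dz_j}{z_j}.
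\end{equation}
\end{theorem}

\subsection{Two families of raising operators}\label{sub:idea}

The observables in \eqref{moments} are monomials in $X_n:=q^{x_n+n}$. Write the generator as $\RR\cA+\LL\cB$. Pushes make the action of $\cB$ on monomials long-range, and this is the main difficulty in the theorem. We never compute this action. Instead we introduce the operators
\begin{equation*}
D_n:=a_n(X_n-X_{n-1})T_n,
\end{equation*}
where $T_n$ replaces $X_n$ by $qX_n$. The key observation is that \emph{$D_n$ commutes with pushing}. As a result, on functions of the first $n$ particles,
\begin{equation*}
[\cA,X_n]=(q-1)D_n,\qquad [\cB,D_n]=(q^{-1}-1)X_n.
\end{equation*}

In the integral, $X_n$ corresponds to the factor $\phi_n(z)$, and $D_n$ corresponds to $z\phi_n(z)$. Thus the first relation multiplies by $(q-1)z$ and the second by $(q^{-1}-1)z^{-1}$. These are the two terms in the exponent of $\Pi_t(qz)/\Pi_t(z)$. Ordered products of the $X_n$ and ordered products of the $D_n$ give two bases of the same space of polynomials. We may therefore test $\cA$ on the first basis and $\cB$ on the second, and both tests are immediate.

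\subsection{Relation to earlier work}\label{sub:earlier}

The argument in \cite{CP} extends the many body system approach of Borodin, Corwin and Sasamoto \cite{BCS}, who treated $\LL=0$. It computes a long-range dual operator and obtains a closed system of ODEs for the moments. It then reduces this system, cluster by cluster, to free evolution equations with $k-1$ boundary and $k-1$ cumulative conditions, and checks these on the integral. (See Remark \ref{rmk:cumulative} for a difficulty with the cumulative conditions.)

A second route goes through discrete time. Matveev and Petrov \cite[\S7]{MP} obtain nested contour integral formulas for Bernoulli dynamics with pushing, using $q$-Whittaker processes and $q$-randomized RSK correspondences. The $q$-PushASEP is a continuous-time limit of these dynamics. Their Remark 7.7 outlines a direct derivation along the lines of \cite{BCdiscrete}. Duality and moment formulas for the $q$-Hahn PushTASEP are proved in \cite{CMP}.

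Our proof quotes no result from these papers, but it borrows several ideas. The observables and the elementary contour manipulations of Lemma \ref{lemma:rules} come from \cite{BCS} and are also used in \cite{CP}. Up to the factor $a_nX_n$, the operator $D_n$ is a $q$-Boson hopping operator, cf.\ \cite{SW}. Treating a two-body boundary condition as a quadratic relation and ordering words with it, as in Proposition \ref{prop:words}, is an idea we take from Povolotsky \cite{Pov}. For the $q$-TASEP, commutation relations of Macdonald difference operators, which act on the speeds, appear in \cite[\S6]{BCdiscrete}.

What appears to be new is the relation $[\cB,D_n]=(q^{-1}-1)X_n$ and the use of the second basis. Together they replace the dual operator, the free equations and the cumulative conditions by one computation with two neighboring particles.

\subsection{Outline}

In \S\ref{sec:commutation} we prove the commutation relations. In \S\ref{sec:integrals} we match products of $X_n$ and $D_n$ with integrands and deduce Theorem \ref{thm:moments}.

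\section{Commutation relations}\label{sec:commutation}

In this section we compute the two parts of the generator, each on its own basis.

\subsection{Markov generator}

Let $\cF_n$ be the space of complex Laurent polynomials in $X_1,\ldots,X_n$. All our operators act on $\cF_N$, and a Laurent polynomial is identified with the operator of multiplication by it. Put $X_0:=0$ and
\begin{equation*}
(T_nf)(X_1,\ldots,X_N):=f(X_1,\ldots,qX_n,\ldots,X_N),
\qquad
D_n:=a_n(X_n-X_{n-1})T_n
\end{equation*}
for $1\le n\le N$. Also put $D_0:=0$.

The substitution $X_n=q^{x_n+n}$ turns elements of $\cF_N$ into functions of configurations. Under it $q^{\gap n}=X_{n-1}/X_n$, and a right step of particle $n$ is $T_n$. So the generator is $\gen=\RR\cA+\LL\cB$, where
\begin{equation}\label{generator}
\cA=\sum_{i=1}^{N}a_i\Big(1-\frac{X_{i-1}}{X_i}\Big)(T_i-1),
\qquad
\cB=\sum_{i=1}^{N}a_i^{-1}(K_i-1).
\end{equation}
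Here $K_i$ averages a function over the outcomes of a left jump of particle $i$, including all pushes. If particle $i+1$ is pushed, the particles $i+1,\ldots,N$ move exactly as if particle $i+1$ had jumped on its own. Hence
\begin{equation}\label{K}
K_N=T_N^{-1},\qquad
K_i=\Big(1-\frac{X_i}{X_{i+1}}+\frac{X_i}{X_{i+1}}K_{i+1}\Big)T_i^{-1},\quad i<N.
\end{equation}
By downward induction, every $K_i$ preserves $\cF_n$, and on $\cF_n$ we have $K_i=1$ for $i>n$ and $K_n=T_n^{-1}$. Note also that $\cA1=\cB1=0$.

\subsection{The two commutators}

\begin{proposition}\label{prop:commutators}
For $1\le n\le N$ and $f\in\cF_n$,
\begin{equation}\label{commutators}
[\cA,X_n]f=(q-1)D_nf,\qquad [\cB,D_n]f=(q^{-1}-1)X_nf.
\end{equation}
\end{proposition}

\begin{proof}
Only the $n$th summand of $\cA$ fails to commute with $X_n$, and $[T_n,X_n]=(q-1)X_nT_n$. This gives the first relation.

For the second we work on $\cF_n$, which $D_n$ preserves. The summands of $\cB$ with $i>n$ vanish there. The $n$th summand contributes
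\begin{equation*}
a_n^{-1}[T_n^{-1},D_n]=(q^{-1}X_n-X_{n-1})-(X_n-X_{n-1})=(q^{-1}-1)X_n.
\end{equation*}
It remains to show that $K_i$ commutes with $D_n$ for $i<n$.

Let $i=n-1$. Write $u=X_{n-1}$ and $v=X_n$, and suppress the other variables. Then
\begin{equation*}
(K_{n-1}f)(u,v)=\frac{v-u}{v}f\Big(\frac uq,v\Big)+\frac uv f\Big(\frac uq,\frac vq\Big),
\qquad
(D_nf)(u,v)=a_n(v-u)f(u,qv).
\end{equation*}
Composing in either order gives
\begin{equation*}
\frac{a_n(v-u)}{qv}\Big((qv-u)f\Big(\frac uq,qv\Big)+uf\Big(\frac uq,v\Big)\Big).
\end{equation*}
For $i\le n-2$, both $X_i/X_{i+1}$ and $T_i^{-1}$ commute with $D_n$. By \eqref{K}, the claim for $K_i$ then follows from the claim for $K_{i+1}$.
\end{proof}

\subsection{Ordered words}

Let $V_k$ be the space of homogeneous polynomials of degree $k$ in $X_1,\ldots,X_N$. For $\n\in\W$ and $S\subseteq[k]:=\{1,\ldots,k\}$, define
\begin{equation*}
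w_\n^S:=Y_1Y_2\cdots Y_k1\in V_k,
\qquad
Y_j:=\begin{cases}D_{n_j},&j\in S,\\ X_{n_j},&j\notin S.\end{cases}
\end{equation*}
Thus $w_\n^\varnothing=X_{n_1}\cdots X_{n_k}$ is the observable in \eqref{moments}, and $w_\n^S=0$ if $n_k=0$.

\begin{corollary}\label{cor:bases}
As $\n$ runs over the elements of $\W$ with $n_k\ge1$, each of the families $\{w_\n^\varnothing\}$ and $\{w_\n^{[k]}\}$ is a basis of $V_k$, and
\begin{equation}\label{leibniz}
\cA w_\n^\varnothing=(q-1)\sum_{r=1}^{k}w_\n^{\{r\}},
\qquad
\cB w_\n^{[k]}=(q^{-1}-1)\sum_{r=1}^{k}w_\n^{[k]\setminus\{r\}}.
\end{equation}
In particular, $\cA$ and $\cB$ preserve $V_k$.
\end{corollary}

\begin{proof}
The first family is the monomial basis. The operator $D_n$ multiplies each monomial by a nonzero constant times $X_n-X_{n-1}$. So $w_\n^{[k]}$ is a nonzero multiple of $w_\n^\varnothing$ plus monomials with a smaller sum of indices, and the second family is a basis by triangularity.

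To get \eqref{leibniz}, commute $\cA$ or $\cB$ to the right through the word until it annihilates $1$. Proposition \ref{prop:commutators} applies at the $r$th letter because $\n$ is weakly decreasing, so that $Y_{r+1}\cdots Y_k1\in\cF_{n_r}$.
\end{proof}

\section{Nested contour integrals}\label{sec:integrals}

We now show that replacing a letter $X_{n_j}$ by $D_{n_j}$ amounts to inserting $z_j$ into the integrand.

\subsection{Four rules}

For $\n\in\W$ and a function $G$ holomorphic on $(\C\setminus\{0\})^k$, let
\begin{equation*}
I_\n[G]:=\frac{(-1)^kq^{k(k-1)/2}}{(2\pi\i)^k}
\oint_{\gamma_1}\!\cdots\oint_{\gamma_k}G(z_1,\ldots,z_k)
\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}
\prod_{j=1}^{k}\phi_{n_j}(z_j)\frac{dz_j}{z_j}.
\end{equation*}
Denote by $\ee_r$ the $r$th coordinate vector in $\Z^k$.

\begin{lemma}\label{lemma:rules}
The following identities hold.
\begin{enumerate}[\rm(1)]
\item If $n_k=0$, then $I_\n[G]=0$.
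\item If $n_k\ge1$, then $I_\n[1]=1$.
\item If $\n-\ee_r\in\W$, then $I_\n[z_rG]=a_{n_r}\big(I_\n[G]-I_{\n-\ee_r}[G]\big)$.
\item If $n_r=n_{r+1}$ and $G$ is symmetric in $z_r,z_{r+1}$, then $I_\n[z_rG]=q\,I_\n[z_{r+1}G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By nesting, the point $z_A/q$ lies outside $\gamma_B$ whenever $A<B$ and $z_A\in\gamma_A$.

(1) The integrand is holomorphic in $z_k$ inside $\gamma_k$.

(2) As a function of $z_1$, the integrand is $O(|z_1|^{-2})$ at infinity, and its only pole outside $\gamma_1$ is $z_1=0$. At this pole $\phi_{n_1}$ equals $1$, and each of the $k-1$ cross factors containing $z_1$ equals $q^{-1}$. Integration over $z_1$ thus yields $-2\pi\i\,q^{-(k-1)}$ and leaves the same normalized integral for $(n_2,\ldots,n_k)$. Induct on $k$.

(3) This is the identity $z\phi_n(z)=a_n\big(\phi_n(z)-\phi_{n-1}(z)\big)$.

(4) In $I_\n[(z_r-qz_{r+1})G]$ the denominator $z_r-qz_{r+1}$ cancels, and the integrand becomes antisymmetric in $z_r,z_{r+1}$. Its possible singularities in $z_r$ are of two kinds. The points $a_i$ and $qz_B$, $B>r+1$, lie inside both $\gamma_r$ and $\gamma_{r+1}$. The points $0$ and $z_A/q$, $A<r$, lie outside both. We may therefore integrate $z_r$ over $\gamma_{r+1}$, and the integral vanishes by antisymmetry.
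\end{proof}

\subsection{Integrals of words}

For a symmetric function $F$ holomorphic on $(\C\setminus\{0\})^k$, define a linear functional $\ell_F$ on $V_k$ by its values on monomials:
\begin{equation*}
\ell_F(w_\n^\varnothing):=I_\n[F].
\end{equation*}
It is linear in $F$. Write $z_S:=\prod_{j\in S}z_j$.

\begin{proposition}\label{prop:words}
For all $\n\in\W$ and $S\subseteq[k]$, we have $\ell_F(w_\n^S)=I_\n[z_SF]$.
\end{proposition}

\begin{proof}
If $n_k=0$, both sides vanish by rule (1). For the remaining cases we induct on $\sum_{j\in S}(k+1-j)$, the case $S=\varnothing$ being the definition. Let $r=\max S$, $S'=S\setminus\{r\}$, and $n=n_r\ge1$.

If $r<k$ and $n_{r+1}=n$, the relation $D_nX_n=qX_nD_n$ gives
\begin{equation*}
w_\n^S=q\,w_\n^{S'\cup\{r+1\}}.
\end{equation*}
The integrals obey the same relation, by rule (4) with $G=z_{S'}F$.

Otherwise $\n-\ee_r\in\W$, and the monomial $X_{n_{r+1}}\cdots X_{n_k}$ on which $D_n$ acts does not contain $X_n$. Hence
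\begin{equation*}
w_\n^S=a_n\big(w_\n^{S'}-w_{\n-\ee_r}^{S'}\big).
\end{equation*}
The integrals obey the same relation, by rule (3) with $G=z_{S'}F$.

In both cases the induction hypothesis applies to the words on the right.
\end{proof}

\subsection{Moments: proof of Theorem \ref{thm:moments}}

Put $p_\pm:=z_1^{\pm1}+\ldots+z_k^{\pm1}$. Applying Proposition \ref{prop:words} to \eqref{leibniz}, we get
\begin{align*}
\ell_F(\cA w_\n^\varnothing)&=(q-1)\,I_\n[p_+F]=(q-1)\,\ell_{p_+F}(w_\n^\varnothing),\\
\ell_F(\cB w_\n^{[k]})&=(q^{-1}-1)\,I_\n[z_{[k]}\,p_-F]=(q^{-1}-1)\,\ell_{p_-F}(w_\n^{[k]}).
\end{align*}
Each line is an equality of linear functionals on a basis, so it holds on all of $V_k$. Therefore
\begin{equation}\label{intertwining}
\ell_F(\gen f)=\ell_{\Theta F}(f)\quad\text{for }f\in V_k,
\qquad\text{where }\Theta:=\RR(q-1)p_++\LL(q^{-1}-1)p_-.
\end{equation}
By rule (2), the functional $\ell_1$ (that is, $F\equiv1$) is evaluation at $X_1=\ldots=X_N=1$. This point is the step configuration.

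It remains to exponentiate \eqref{intertwining}. The total jump rate is at most $\Lambda:=\sum_i(\RR a_i+\LL a_i^{-1})$. So $P:=1+\gen/\Lambda$ is a Markov transition operator on configurations, and $\x(t)$ is distributed as the $P$-chain after an independent Poisson number of steps with mean $\Lambda t$. After $m$ steps, $0<X_i\le q^{-m}$ for $1\le i\le N$. Thus $f=w_\n^\varnothing$ is at most $q^{-km}$, and its expectation is finite. Conditioning on $m$ and using \eqref{intertwining}, we obtain
\begin{equation*}
\E f(\x(t))
=\sum_{m\ge0}e^{-\Lambda t}\frac{(\Lambda t)^m}{m!}\,\ell_1(P^mf)
=\sum_{m\ge0}e^{-\Lambda t}\frac{(\Lambda t)^m}{m!}\,I_\n\big[(1+\Theta/\Lambda)^m\big]
=I_\n\big[e^{t\Theta}\big].
\end{equation*}
The last step is justified by uniform convergence of the exponential series on the contours. Since $e^{t\Theta}=\prod_{j}\Pi_t(qz_j)/\Pi_t(z_j)$, this is \eqref{moments}.\qed

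\begin{remark}\label{rmk:cumulative}
The cumulative conditions, as stated in Definition 3.1 of the arXiv version of \cite{CP}, are not satisfied by the moments. For $k=2$ and $\n=(1,1)$ the condition reads $a_1^{-1}(q^{-1}-1)\,\E q^{2(x_1(t)+1)}=0$, which is false. The check in \cite[\S4.1]{CP} uses
\begin{equation*}
\sum_{i=1}^{n}a_i^{-1}\phi_i(z)=\frac{\phi_n(z)}{z}-\frac1z
\end{equation*}
and discards the last term because it has no poles at the $a_i$. For $z=z_j$ with $j<k$, however, this term still contributes residues at $z_j=qz_B$, $B>j$. The formula \eqref{moments} is unaffected, as the proof above shows. The issue does not arise in our argument because $\cB$ is applied only to words in the $D_n$, whose integrands already contain the factor $z_1\cdots z_k$.
\end{remark}

\end{document}
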